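# Ovals and masks: exact minimizers of the perimeter at prescribed Fraenkel asymmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cicalese and Leonardi proved that ovals determine the asymptotics of the least isoperimetric deficit of a planar set as its Fraenkel asymmetry tends to zero. We prove that ovals are the exact and unique minimizers, among all measurable sets, for every asymmetry up to $\alpha_0=0.5338\ldots$. This range is sharp: immediately beyond $\alpha_0$ the unique minimizer is a non-convex mask. We also prove that masks, including the conjectured optimal one, are $L^1$-local minimizers among all sets, and that $\delta\ge\frac3{10}\alpha^2$ for every planar set.

## 1. Introduction

For a measurable set $E\subset\mathbb R^2$ with $0<|E|<\infty$, put
$$\delta(E)=\frac{P(E)}{2\sqrt{\pi|E|}}-1,\qquad \alpha(E)=\min\Big\{\frac{|E\triangle D|}{|E|}: D\text{ a disk},\ |D|=|E|\Big\},$$
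and let $C_*=\inf\delta/\alpha^2$. Sets are identified up to null sets.

An **oval** is a convex $C^1$ domain, other than a disk, with two orthogonal axes of symmetry. Its boundary consists of four circular arcs or segments, each bisected by an axis, with endpoints on the concentric circle of equal area. Up to similarity there is exactly one oval $O_\alpha$ of asymmetry $\alpha$ when
$$0<\alpha\le\alpha_0:=\frac4\pi\arctan\frac4\pi-\frac{16}{16+\pi^2}=0.5338\ldots,$$
and none for larger $\alpha$ (Lemma 6). The last one, $O_{\alpha_0}$, is a stadium.

To define **masks**, let $0<s<1$, $\ell=\sqrt{1-s^2}$ and $0\le d<\ell$, and put
$$\tan\gamma=\frac{d(\ell-d)}{s(2\ell-d)},\qquad\lambda=\frac{\cos\gamma}s,\qquad\mu=\frac{2\ell\lambda}{2\ell-d}.\tag{1}$$
The mask $M(s,d)$ is the $C^1$ domain, symmetric in both coordinate axes, whose boundary in the first quadrant consists, from left to right, of arcs of curvatures $\lambda-\mu$, $\lambda-\mu/2$ and $\lambda$. They join at $(\ell-d,s)$ and $(\ell+d,s)$, with slopes $\tan\gamma$ and $-\tan\gamma$. The mask is non-convex if $d>0$.

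We call a mask **admissible** if it has area $\pi$, $0.45\le s\le0.63$ and $0\le d\le\frac12$. The stadium $O_{\alpha_0}$ is admissible, with $d=0$ and $s=\pi/\sqrt{16+\pi^2}$.

### Previous results

- Among **convex** sets, the minimizers of $\delta$ at fixed $\alpha$ are ovals or stadiums. This is due to Campi [Ca] and Alvino–Ferone–Nitsch [AFN], and the best constant for convex sets is $0.4055\ldots$ [AFN].
- For **arbitrary** sets, Cicalese and Leonardi [CL1] proved Hall's conjecture $\delta\ge\frac{\pi}{8(4-\pi)}\alpha^2+o(\alpha^2)$. The main theorem of [CL2] says that every estimate $\delta\ge\sum_{k\le m}c_k\alpha^k+o(\alpha^m)$ valid for ovals is valid for all sets. These results are asymptotic as $\alpha\to0$.
- Bianchini, Croce and Henrot [BCH] proved that an optimal set for $C_*$ exists, is not a disk, and has at least two optimal disks. It is conjectured in [CL2, BCH] that $C_*\approx0.39314$ is attained by a mask. That mask is admissible, with $s\approx0.504$ and $d\approx0.394$.
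- The best explicit lower bound for $C_*$ that I am aware of is $1/16$, due to Li, Zhao, Ding and Jiang [LZDJ].

### New results

**Theorem 1.** *If $0<\alpha(E)\le\alpha_0$, then $\delta(E)\ge\delta(O_{\alpha(E)})$. Equality holds only if $E$ is similar to $O_{\alpha(E)}$.*

This contains the main theorem of [CL2] for all orders at once. It removes the remainder, gives an explicit range and adds uniqueness. The next theorem shows that convex sets stop being optimal exactly at $\alpha_0$.

**Theorem 2.**

(a) *There is $\alpha_1>\alpha_0$ such that, for each $\alpha\in(\alpha_0,\alpha_1)$, the deficit has exactly one minimizer, up to similarity, among all sets of asymmetry $\alpha$. It is a non-convex mask.*

(b) *Every admissible mask $M$ with $d>0$ lies in a continuous family $M^\alpha$ of masks of area $\pi$, parametrized by their asymmetry near $\alpha(M)$. There is $\varepsilon>0$ such that*
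$$|E|=\pi,\quad|E\triangle M|<\varepsilon\quad\Longrightarrow\quad\delta(E)\ge\delta(M^{\alpha(E)}),$$
*with equality only if $E$ is congruent to $M^{\alpha(E)}$.*

In particular, an admissible mask that minimizes $\delta/\alpha^2$ among nearby masks, as the conjectured optimal set does, is an $L^1$-local minimizer of $\delta/\alpha^2$ among all sets.

**Theorem 3.** *Every planar set satisfies $\delta\ge\frac3{10}\alpha^2$. Hence $0.3\le C_*<0.3932$.*

The full mask conjecture is not proved here, and $\alpha_1$ and $\varepsilon$ are not explicit.

The proofs start from Bonnesen's annular symmetrization [Bo], also used in [Ca, CL2], which we apply to arbitrary Jordan domains. Fuglede [Fu] studied the corresponding annuli for non-convex curves. The comparison with circular lunes follows [AFN, BCH]. The passage from $C^1$ to $L^1$ in §4.4 is a variant of the selection principle of [CL1]. The main new point for Theorem 2 is that, near a mask, annular symmetrization also controls disks that are not centered at the center of symmetrization.

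**Notation.** $B(x)$ is the unit disk centered at $x$, and $D_\rho$ is the disk of radius $\rho$ centered at $0$. We put $a(E)=\frac\pi2\alpha(E)$, so that $a(E)=\min_x|B(x)\setminus E|$ when $|E|=\pi$. The triangle inequality, applied with concentric disks, gives
$$a(E)\le\frac{|\Omega|}\pi a(\Omega)+|E\triangle\Omega|\qquad(|E|=\pi).\tag{2}$$
In particular $\alpha$ is locally Lipschitz in $L^1$. A *Jordan domain* is the interior of a rectifiable Jordan curve.

## 2. Annular symmetrization of Jordan domains

Let $\Omega$ be a Jordan domain, and fix a homeomorphism $\sigma:\overline\Omega\to\overline{D_1}$. For $x\in\overline\Omega$, let $N(x)\subset\partial D_1$ be the image under $\sigma$ of the set of points of $\partial\Omega$ nearest to $x$.

**Lemma 4.** *Let $K$ be an upper semicontinuous map from $\overline\Omega$ to the nonempty compact convex subsets of $\overline{D_1}$. Then $K(x)\cap\operatorname{conv}N(x)\ne\emptyset$ for some $x$.*

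*Proof.* Put $\Psi(\sigma(x))=K(x)-\operatorname{conv}N(x)$. Apply Kakutani's fixed point theorem on $\overline{D_1}\times\overline{D_2}$ to
$$(y,w)\mapsto\Big(\operatorname*{argmax}_{|y'|\le1}\,y'\cdot w\Big)\times\Psi(y).$$
Suppose that $w\neq0$ at a fixed point. Then $y=w/|w|$ lies on the unit circle, so the corresponding set $N$ is $\{y\}$. This gives $|w|=w\cdot y\le0$, a contradiction. Hence $0\in\Psi(y)$. ∎

Suppose $\Omega$ is not a disk. Take for $K(x)$ the convex hull of the image of the boundary points farthest from $x$. Two disjoint compact subsets of a circle whose convex hulls meet must interlace. So there is a point $v\in\Omega$ with four distinct boundary points that are, in cyclic order, nearest to, farthest from, nearest to and farthest from $v$. We call $v$ a **center** of $\Omega$.

Use polar coordinates $(\rho,\vartheta)$ about a center, and let $r<R$ be the nearest and farthest distances. Let $4\theta(\rho)$ be the angular measure of $\Omega\cap\partial D_\rho$. Define $\Omega^*$ as the union of $\{0\le\vartheta<\theta(\rho)\}$ and its reflections in the axes. Let $\Gamma^*$ be the polar graph of $\theta$, with its jumps filled in. It runs from the Cartesian point $(0,r)$ to $(R,0)$.

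**Lemma 5.** *The length of $\Gamma^*$ satisfies $4|\Gamma^*|\le P(\Omega)$. Suppose that equality holds, that $\Gamma^*$ is a quarter of the boundary of a doubly symmetric $C^{1,1}$ domain $S$, and that $\rho$ has nonzero derivative along $\Gamma^*$ except at its endpoints. Then $\Omega$ is congruent to $S$.*

*Proof.* Let $\psi(\rho)$ be Lipschitz with $|\psi|\le1$. Parametrize $\partial\Omega$ counterclockwise by arclength. Then
$$1\ge\psi\rho\dot\vartheta+\sqrt{1-\psi^2}\,|\dot\rho|.$$
Each of the four arcs between the alternating points crosses the whole annulus. Green's formula therefore gives
$$P(\Omega)\ge4\int_0^\infty(\rho\psi)'\theta\,d\rho+4\int_r^R\sqrt{1-\psi^2}\,d\rho.\tag{3}$$
Thus $\theta$ has bounded variation. The supremum of the right side over $\psi$ is four times the total variation of $(d\rho,\rho\,d\theta)$ on $[r,R]$, which is $4|\Gamma^*|$.

In the equality case, let $\psi(\rho)$ be the radial component of the outer normal of $S$, extended by $1$ outside $[r,R]$. It is Lipschitz, since $(\rho\psi)'/\rho$ is the curvature of $\partial S$. Also $|\psi|<1$ on $(r,R)$, and equality holds in (3).

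Hence $\rho$ is monotone on each of the four arcs, with $\rho\dot\vartheta=\psi$ and $|\dot\rho|=\sqrt{1-\psi^2}$ almost everywhere. Each arc therefore contains a rotated or reflected copy of $\Gamma^*$, and equals it by comparison of lengths. Consecutive copies are mirror images of each other. ∎

## 3. Ovals

### 3.1. Four circular arcs

Put $g(t)=t-\sin t\cos t$ and $h(t)=g(t)/\sin^2t=-(t\cot t)'$. The function $h$ is odd and has nonnegative Taylor coefficients, so it is increasing and convex on $[0,\pi)$. Moreover $h'=2-2h\cot t$, and $\frac23t\le h(t)\le t$ on $[0,\frac\pi2]$.

Let $0<\eta\le\frac\pi2$. A circular arc meeting a chord of length $2\sin\eta$ at angle $\phi\in(-\pi,\pi)$ encloses signed area $\sin^2\eta\,h(\phi)$. Let $\mathcal D(\eta,A)$ be the length of the arc for which
$$A=\sin^2\eta\,h(\phi)-g(\eta).$$
Thus $A$ is the signed area between this arc and the arc of the unit circle of angle $2\eta$ with the same endpoints. By continuity put $\mathcal D(0,A)=2\sqrt{\pi|A|}$. Dido's inequality says that any other curve with the same endpoints and signed area is longer.

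Write $\omega=\phi-\eta$. Differentiation gives
$$\mathcal D_A=\frac{\sin\phi}{\sin\eta},\qquad\mathcal D_\eta=2\cos\omega.$$
As a function of $(\eta,\omega)$, the area $A$ satisfies
$$A_\omega>0,\qquad A_\eta=2\sin\eta\,\frac{h(\phi)}{\sin\phi}\sin\omega.$$
If $0<|A|<\pi$, then $0<|\omega|<\pi$, so $\mathcal D_{\eta\eta}=2\sin\omega\,A_\eta/A_\omega>0$. Also $\mathcal D_\eta\to-2$ as $\eta\to0$.

For $0<a<\pi$ define
$$\Pi(a)=2\min_{0\le\eta\le\pi/2}\Big[\mathcal D\big(\eta,\tfrac a2\big)+\mathcal D\big(\tfrac\pi2-\eta,-\tfrac a2\big)\Big],\qquad\Pi(0)=2\pi.$$
By the above, the minimum is attained at a unique interior critical point, which depends smoothly on $a$. There the two arcs have opposite values of $\omega$, so their angles are $\phi>\eta$ and $\frac\pi2-\phi$. The minimizer is therefore characterized by
$$\tfrac a2=\sin^2\eta\,\big(h(\phi)-h(\eta)\big)=\cos^2\eta\,\big(h(\tfrac\pi2-\eta)-h(\tfrac\pi2-\phi)\big).\tag{4}$$
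With $t=\tan\eta$, the second equality reads
$$\big(h(\phi)-\tfrac\pi2\big)t^2+2t=\tfrac\pi2+h(\phi-\tfrac\pi2).\tag{5}$$
Furthermore,
$$\frac\Pi4=\frac{\phi\sin\eta}{\sin\phi}+\frac{(\frac\pi2-\phi)\cos\eta}{\cos\phi},\qquad
\Pi'=\frac{\sin\phi}{\sin\eta}-\frac{\cos\phi}{\cos\eta}=\Big(t+\frac1t\Big)\sin\omega>0.\tag{6}$$

Put $a_0=\frac\pi2\alpha_0=2g(\arctan\frac4\pi)=0.8385\ldots$.

**Lemma 6.**

(i) *An oval of area $\pi$ with a given value of $a$ exists exactly when $0<a\le a_0$. It is unique up to congruence, and its perimeter is $\Pi(a)$.*

(ii) *On $[0,\frac{2\pi}3]$, the function $\Pi$ is $\frac52$-Lipschitz and $\Pi(a)\ge2\pi+\frac{12}{5\pi}a^2$.*

*Proof.* By (4) and (5), $\phi=\frac\pi2$ exactly when $a=a_0$. Then $t=\frac\pi4$ and $\Pi(a_0)=2\pi+0.7434\ldots$.

Suppose $\phi=\frac\pi2+\beta$ with $\beta>0$, and put $H(\beta)=h(\phi)-\frac\pi2\ge2\beta$. Equation (5) has exactly one positive root, so $\beta$ determines $a$. Since $H\pi^2/16>\beta\ge h(\beta)$, this root satisfies $t<\frac\pi4$. By (4), $a>2g(\frac\pi2-\eta)>a_0$.

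For $\beta=0.72$, formulas (4)–(6) give
$$H=3.3592\ldots,\quad t=0.5447\ldots,\quad a=a_2:=2.0992\ldots,\quad\Pi(a_2)-2\pi=3.383\ldots.\tag{7}$$
Note that $a_2>\frac{2\pi}3$. By continuity, $\phi<\frac\pi2$ on $(0,a_0)$ and $\phi>\frac\pi2$ on $(a_0,\pi)$. On the latter interval $\phi$ is injective, hence increasing.

The solutions of (4) with $\phi\le\frac\pi2$ are precisely the ovals. For a centrally symmetric convex set the concentric disk is optimal, by the Brunn–Minkowski inequality. This proves (i). It also shows that $\Pi\ge2\pi$ near $0$. Testing the minimum with a fixed $\eta$ then gives continuity at $0$.

For (ii), first let $a\le a_0$. If $\phi<\frac\pi4$, convexity of $h$ would make the middle term of (4) smaller than the last. Hence $\frac\pi4\le\phi\le\frac\pi2$, and (5) gives $2t\ge\frac\pi2-h(\frac\pi4)=1$. Thus $\Pi'\le1/\sin\eta\le\sqrt5$.

Now let $a_0\le a\le a_2$. The inequality $H\le2\pi-4+\frac83\beta$ holds at $\beta=0$ and $\beta=0.72$, hence in between by convexity. By (5), $\frac12\le t\le\frac\pi4$. So (6) gives
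$$1\le\cos\beta+\sin\beta\le\Pi'\le\tfrac52.$$

It remains to prove the lower bound, where $\frac{12}{5\pi}<0.764$. On $[0,a_0]$ it follows from (i) and the bound $\delta\ge0.405\,\alpha^2$ for convex sets [AFN]. The bounds on $\Pi'$ give
$$\Pi-2\pi\ge a-0.096\ \text{ on }[a_0,1.2],\qquad\Pi-2\pi\ge2.5a-1.87\ \text{ on }[1.2,a_2].$$
Each affine function exceeds $0.764a^2$ at both endpoints of its interval, hence throughout. ∎

**Proposition 7.** *A Jordan domain of area $\pi$ satisfies $P(\Omega)\ge\Pi(a(\Omega))$. If $0<a(\Omega)\le a_0$, equality holds only for ovals.*

*Proof.* We may assume that $\Omega$ is not a disk and that $0$ is a center. Then $r<1<R$, and
$$a':=|\Omega\setminus D_1|=|D_1\setminus\Omega|\in[a(\Omega),\pi).$$
Split $\Gamma^*$ at a point with $\rho=1$, of polar angle $\eta$. The outer part and its mirror image in the horizontal axis enclose signed area $a'/2$ with an arc of the unit circle of angle $2\eta$. The inner part and its mirror image in the vertical axis enclose signed area $-a'/2$ with an arc of angle $\pi-2\eta$. By Lemma 5 and Dido's inequality,
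$$P(\Omega)\ge4|\Gamma^*|\ge\Pi(a')\ge\Pi(a(\Omega)).$$

In the equality case $\Gamma^*$ is a quarter of the oval. Since $\phi>\eta$, its outer arc is centered on the positive horizontal axis. Its inner arc is straight or centered on the negative vertical axis. So $\rho$ has nonzero derivative along the open quarter, and the equality case of Lemma 5 applies. ∎

### 3.2. Arbitrary sets

**Lemma 8.** *Suppose that $|E|=\pi$, $P(E)\le7.1$ and $0\le a\le\min\{a(E),1\}$. There is a Jordan domain $\Omega$ with $P(\Omega)\le P(E)$ and*
$$P(E)\ge\Pi(a)+\sqrt{|E\triangle\Omega|}.$$

*Proof.* By [ACMM, Corollary 1], there are at most countably many Jordan domains $\Omega_i$ with $\mathbf 1_E=\sum\pm\mathbf 1_{\Omega_i}$ and $P(E)=\sum P(\Omega_i)$. Let $\Omega$ be one of largest area $V$, and let $\epsilon$ be the sum of the other areas. Then
$$|E\triangle\Omega|\le\epsilon,\qquad P(E)\ge P(\Omega)+2\sqrt{\pi\epsilon}.$$

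We first show that $\epsilon$ is small. From $7.1\ge\sum2\sqrt{\pi|\Omega_i|}\ge2\pi\sqrt{\pi/V}$ we get $2\sqrt{\pi V}\ge5.56$, so $\epsilon\le0.19$. Then $V\ge\pi-0.19$, which improves the bound to $\epsilon\le0.09$.

By (2), $a(\Omega)\ge a-2\epsilon$. Proposition 7 and Lemma 6 give
$$P(\Omega)\ge\sqrt{V/\pi}\;\Pi(a(\Omega))\ge(1-\epsilon/\pi)(\Pi(a)-5\epsilon)\ge\Pi(a)-8\epsilon.$$
Finally, $2\sqrt{\pi\epsilon}-8\epsilon\ge\sqrt\epsilon$ for $\epsilon\le0.09$. ∎

**Proof of Theorem 1.** Normalize $|E|=\pi$, and suppose that $P(E)\le\Pi(a(E))$. Since $\Pi(a_0)<7.1$, Lemma 8 shows that equality holds and that $E$ is a Jordan domain. By Proposition 7 it is an oval. ∎

## 4. Masks

In this section the Cartesian coordinates are $(t,y)$, and $B_x=B((x,0))$.

### 4.1. Geometry

**Lemma 9.** *Let $M=M(s,d)$.*

(i) *The distance to $0$ has nonzero derivative along each open quarter of $\partial M$.*

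(ii) *The circle $\partial B_d$ meets $\partial M$ exactly at the four points $(d\pm\ell,\pm s)$, transversally. The part of $\partial M$ inside $B_d$ is the part with $|t-d|<\ell$.*

(iii) *The function $x\mapsto|M\cap B_x|$ is maximal exactly at $x=\pm d$. This is also the maximum over all unit disks.*

*Proof.* Write $M=\{|y|<u(t)\}$, with $u$ extended by zero. The normal at $(t,u(t))$ meets the horizontal axis at $n(t)=t+uu'$.

On the central arc $u''\ge0$, so $n'>0$. The next arcs have centers at height $s-d\cot\gamma<0$, so again $n'>0$. On the end arcs $n$ is constant. Thus the squared distance to $(x,0)$, whose derivative is $2(n(t)-x)$, is convex in $t$, and strictly convex for $|t|\le\ell+d$. Taking $x=0$ gives (i). Taking $x=d$, for which this function equals $1$ at $t=d\pm\ell$, gives (ii).

For (iii), the vertical slices of $M$ are centered intervals. It therefore suffices to consider $B_x$ with $x\ge0$. Let $\Sigma_x=\{|t-x|<\ell\}$. Then
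$$|M\cap B_x|\le|M\cap\Sigma_x|+|B_0\setminus\Sigma_0|.$$
By (ii), equality holds at $x=d$. The inequality is strict for $0\le x<d$, because then $u(x+\ell)>s$.

The derivative of $|M\cap\Sigma_x|$ is $2u(x+\ell)-2u(x-\ell)$. It vanishes on $[0,d]$, since the intermediate arc is symmetric about $t=\ell$. For $d<x\le2\ell+d$ we have
$$u(x+\ell)\le\big(s-(x-d)\tan\gamma\big)_+\le u(x-\ell),$$
and the first inequality is strict near $d$. For larger $x$ the derivative is nonpositive because $u$ decreases on the end arc. This proves (iii). ∎

### 4.2. A calibration

We now treat $\mu>0$, $z>\frac12$ and $\ell\in(0,1)$ as independent variables, and set
$$\lambda=\mu z,\qquad d=2\ell(1-z)_+,\qquad q=(\mu-\lambda)(\ell-d),\qquad L=\frac{1+\mu\ell}\lambda.\tag{8}$$
We only use values with $|q|<1$. On $[0,L]$ define
$$p(t)=\lambda t-\tfrac\mu2\big(\min\{t,\ell-d\}+\min\{t,\ell+d\}\big).$$
This function is piecewise affine, with values $0,-q,|q|,1$ at $0,\ell-d,\ell+d,L$. With $\chi(q)=\int_0^1\sqrt{1-q^2t^2}\,dt$, put
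$$\begin{aligned}\Phi_\mu(z,\ell)&=\int_0^L\sqrt{1-p^2}\,dt+\frac{\pi\lambda}4-\mu\ell\chi(\ell)\\&=\frac\pi4\Big(\mu z+\frac1{\mu z}\Big)+\frac\ell z\chi(q)-\mu\ell\chi(\ell).\end{aligned}$$
Since $q^2=\mu^2\ell^2(1-z)^2\min\{2z-1,1\}^2$, the function $\Phi$ is $C^2$ in all its variables, also across $z=1$.

Let $S$ be a doubly symmetric set of area $\pi$. Suppose that its first-quadrant part $Q$ is bounded by the axes and by a rectifiable curve $\Gamma\subset\{0\le t\le L\}$ running from the vertical axis to $(L,0)$. Suppose also that, for $\Sigma=\{|t-d|<\ell\}$ and some $x$,
$$S\cap\Sigma\subset B_x,\qquad B_x\setminus\Sigma\subset S.\tag{9}$$
Then
$$|B_x\setminus S|=|B_x\cap\Sigma|-|S\cap\Sigma|\le4\ell\chi(\ell)-|S\cap\Sigma|.$$
On the other hand,
$$|\Gamma|\ge\int_\Gamma\sqrt{1-p^2}\,dt-p\,dy=\int_0^L\sqrt{1-p^2}\,dt+\int_Qp',$$
and $4\int_Qp'=\pi\lambda-\mu|S\cap\Sigma|$. Therefore
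$$4|\Gamma|-\mu|B_x\setminus S|\ge4\Phi_\mu(z,\ell).\tag{10}$$

**Lemma 10.** *Let $M$ be an admissible mask with parameters $\bar s,\bar\ell,\bar d,\bar\mu$, and let $\bar z=1-\bar d/(2\bar\ell)$. There is a neighbourhood $U$ of $(\bar z,\bar\ell)$ in which $\Phi_\mu$ has a unique minimizer for every $\mu$ near $\bar\mu$. The minimizer determines a mask or oval $M_\mu$ of area $\pi$, depending continuously on $\mu$, with $M_{\bar\mu}=M$ and*
$$P(M_\mu)-\mu a(M_\mu)=4\min_U\Phi_\mu.$$

*Proof.* Put $u(t)=\int_t^Lp/\sqrt{1-p^2}$, so that $u(\ell\pm d)=\sqrt{1-q^2}/\lambda$. Differentiating the second and the first formula for $\Phi$, respectively, gives
$$\partial_\ell\Phi=\frac{\sqrt{1-q^2}}z-\mu\sqrt{1-\ell^2},\qquad\partial_z\Phi=\mu\Big(\frac\pi4-\int_0^Lu\Big).$$
The variation of $d$ contributes nothing to $\partial_z\Phi$, because $u(\ell-d)=u(\ell+d)$.

So $(z,\ell)$ is critical exactly when $\{|y|<u(|t|)\}$ has area $\pi$ and $u(\ell\pm d)=\sqrt{1-\ell^2}$. For $z\le1$ this set is a mask, with $q=\sin\gamma$. For $z>1$ it is an oval. In both cases equality holds in (10) with $x=d$, and $B_d$ is an optimal disk.

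By the implicit function theorem, it remains to show that the Hessian is positive definite at an admissible mask. We drop the bars and put $w=z\,\partial_zq=\lambda\ell(3-4z)$. Then
$$z\Phi_{\ell\ell}=\frac{\lambda\ell}s-\frac{q\tan\gamma}\ell,\qquad z^2\Phi_{z\ell}=-\cos\gamma-w\tan\gamma,$$
$$z^3\Phi_{zz}=\frac\pi{2\mu}+\ell\big[2\chi(q)+w^2\chi''(q)+\lambda\ell(4z-6)\chi'(q)\big].$$
The last term in the bracket is nonnegative, since $\chi'(q)\le0$.

Admissibility gives $\ell\ge0.77$, $1.23\le\ell/s\le2$ and $0.675\le z\le1$. By (1), $\tan\gamma\le(3-2\sqrt2)\ell/s\le0.35$. It follows that
$$\cos\gamma\ge0.94,\quad\lambda\ge1.49,\quad\mu\le3.3,\quad-2\le w\le0.6,$$
and that $\chi(q)\ge0.95$ and $|\chi''(q)|\le0.41$. Hence $z\Phi_{\ell\ell}\ge1.67$. There are two cases.

- If $w\le0$, then $z^3\Phi_{zz}\ge0.67$ and $|z^2\Phi_{z\ell}|\le1$.
- If $w\ge0$, then $z^3\Phi_{zz}\ge1.8$ and $|z^2\Phi_{z\ell}|\le1.21$.

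In both cases the determinant is positive. ∎

### 4.3. Minimality under $C^1$ perturbations

**Proposition 11.** *Let $M$ be an admissible mask and let $\mu_n\to\bar\mu$. Let $E_n$ be $C^1$ Jordan domains of area $\pi$ whose boundaries converge to $\partial M$ in $C^1$. For large $n$,*
$$P(E_n)-\mu_na(E_n)\ge P(M_{\mu_n})-\mu_na(M_{\mu_n}),$$
*with equality only if $E_n$ is congruent to $M_{\mu_n}$.*

*Proof.* We drop the index $n$. All assertions are for large $n$.

*Step 1: the center.* Any limit $v$ of centers of $E$ is a center of $M$. Indeed, the four alternating points cannot merge, because $M$ is not a disk.

Suppose $v$ had positive first coordinate. By symmetry its nearest points would lie in $\{t\ge0\}$ and its farthest points in $\{t\le0\}$, so they could not alternate. The same argument applies to the other sign and the other coordinate. Hence $v=0$, and we may translate $E$ so that $0$ is a center.

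By Lemma 9(i), for $\rho$ in any compact interval strictly between the extreme radii of $\partial M$, the set $E\cap\partial D_\rho$ consists of a right arc $I^+(\rho)$ and a left arc $I^-(\rho)$. Their endpoints converge in $C^1$ as functions of $\rho$. So $\Gamma^*$ converges to a quarter of $\partial M$ in the Hausdorff distance, and in $C^1$ away from its endpoints.

By Lemma 9(ii), every unit circle close to $\partial B_{\pm\bar d}$ meets each of $\partial E$ and $\partial E^*$ in exactly four points. The crossings are transversal and have the same pattern as for $M$.

*Step 2: we claim that*
$$|B_x\setminus E^*|\ge a(E)\quad\text{for every }x\in\mathbb R.\tag{11}$$
Let $\xi\ge0$ minimize the left side. By Lemma 9(iii), $\xi\to\bar d$. If $\xi=0$, the claim follows from $|B_0\setminus E^*|=|B_0\setminus E|$. So let $\xi>0$.

The derivative of $|B_x\cap E^*|$ is twice the difference of the heights of the two upper crossing points. The crossing points of $\partial B_\xi$ are therefore of the form $(\xi\pm\ell',\pm s')$. Their distances $\rho_\pm$ from $0$ satisfy
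$$\rho_\pm^2=1+\xi^2\pm2\xi\ell'.$$
Let $\mathcal A=D_{\rho_+}\setminus D_{\rho_-}$. Along the upper half of $\partial B_\xi$, the radius $\rho$ increases from left to right. This semicircle lies in the left half of $E^*$ for $\rho<\rho_-$, outside $E^*$ for $\rho_-<\rho<\rho_+$, and in the right half of $E^*$ for $\rho>\rho_+$. Comparing arcs on each circle $\partial D_\rho$ gives
$$|B_\xi\setminus E^*|=|D_{\rho_-}\setminus E|+|B_\xi\cap\mathcal A|-\tfrac12|E\cap\mathcal A|.\tag{12}$$

Let $B^+$ be the unit disk close to $B_{\bar d}$ whose boundary passes through both endpoints of $I^+(\rho_+)$. Since $\rho_+>1$, its center lies on the open ray from $0$ through the midpoint of that arc. We note two inclusions.

- Both boundary arcs of the lune $B^+\setminus D_{\rho_+}$ lie in $\overline E$, so the lune lies in $\overline E$.
- For $\rho_-<\rho<\rho_+$, both endpoints of $I^+(\rho)$ lie on the arcs of $\partial E$ inside $B^+$. The set $\partial D_\rho\setminus B^+$ is empty or is an arc centered on the opposite ray. Hence $I^+(\rho)\subset B^+$.

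Define $B^-$ in the same way on the left, and let $E^\pm$ be the right and left parts of $E\cap\mathcal A$. The two inclusions give
$$a(E)\le|B^\pm\setminus E|\le|D_{\rho_-}\setminus E|+|B^\pm\cap\mathcal A|-|E^\pm|.\tag{13}$$

Finally, $B_\xi$ maximizes the area of intersection with $\mathcal A$ among all unit disks. To see this, put $c_\pm=(\rho_\pm^2-1-x^2)/(2x)$ for $x>0$. Then
$$\frac d{dx}|B_x\cap\mathcal A|=2\sqrt{(1-c_-^2)_+}-2\sqrt{(1-c_+^2)_+},$$
$$c_+^2-c_-^2=\frac{(\rho_+^2-\rho_-^2)(\xi^2-x^2)}{2x^2}.$$
The derivative is thus nonnegative for $x<\xi$ and nonpositive for $x>\xi$. Averaging the two inequalities (13) and comparing with (12) proves (11).

*Step 3: choice of the calibration.* For $x$ near $\bar d$, let $t_-(x)<t_+(x)$ be the abscissas of the crossings of $\partial B_x$ with $\partial E^*$. Put
$$\ell(x)=\frac{t_+-t_-}2,\qquad z(x)=\frac{1+\mu\ell(x)}{\mu R},\qquad Z(x)=\frac{t_++t_-}2-2\ell(x)(1-z(x))_+.$$
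These continuous functions converge uniformly to the corresponding functions for $M$.

For $M$ we have $Z(\bar d)=0$. Differentiating $(t-x)^2+u(t)^2=1$ gives $t_\pm'(\bar d)=1/(1\mp\tau)$, where $\tau=\bar s\tan\bar\gamma/\bar\ell\in[0,1)$. So $(t_++t_-)/2$ has derivative $1/(1-\tau^2)$, and $\ell$ has derivative $\tau/(1-\tau^2)$. As a function of $\ell$, the term $2\ell(1-z)_+$ has slope at most $2(1-z)_+\le1$. Hence $Z$ changes sign strictly at $\bar d$.

For $E^*$ we can therefore choose $x\to\bar d$ with $Z(x)=0$. Then $(z(x),\ell(x))\in U$. The parameters (8) satisfy $L=R$ and $d\pm\ell=t_\pm$, and (9) holds for $S=E^*$ by Step 1. Lemma 5, (11), (10) and Lemma 10 now give
$$P(E)-\mu a(E)\ge4|\Gamma^*|-\mu|B_x\setminus E^*|\ge4\Phi_\mu(z,\ell)\ge P(M_\mu)-\mu a(M_\mu).$$

If equality holds, then $(z,\ell)$ is the minimizer of $\Phi_\mu$, and $\Gamma^*$ has tangent $(\sqrt{1-p^2},-p)$ almost everywhere. Its only point with $t=L$ is $(L,0)$. So $\Gamma^*$ is a quarter of $\partial M_\mu$, and the equality case of Lemma 5 applies. ∎

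### 4.4. Proof of Theorem 2

We use a standard regularity theorem (see [Ma, Chapters 21 and 26] and [CL2]). Suppose that $P(E_n)\le P(G)+\Lambda|E_n\triangle G|$ whenever $E_n\triangle G$ has diameter less than $\frac12$, with $\Lambda$ independent of $n$. If $E_n$ converges in $L^1$ to a $C^{1,1}$ Jordan domain, then for large $n$ the sets $E_n$ are $C^1$ Jordan domains and their boundaries converge in $C^1$.

On the complete metric space $X=\{E:\frac\pi2\le|E|\le2\pi\}$, consider the scale-invariant functional
$$\mathcal L_\mu=2\pi(1+\delta)-\mu a.$$
It is lower semicontinuous and bounded below. On sets of area $\pi$ it equals $P-\mu a$.

**Claim.** *Let $M$ be an admissible mask. If $|F|=\pi$, and $|F\triangle M|$ and $|\mu-\bar\mu|$ are small, then $\mathcal L_\mu(F)>\mathcal L_\mu(M_\mu)$ unless $F$ is congruent to $M_\mu$.*

Suppose that $F_n\to M$ and $\mu_n\to\bar\mu$ are counterexamples, and write $\mathcal L_n=\mathcal L_{\mu_n}$. Extend the normal of $M$ to a compactly supported Lipschitz field of norm at most $1$. The divergence theorem gives $P(E)\ge P(M)-C_0|E\triangle M|$. Hence
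$$\mathcal L_n(E)\ge\mathcal L_n(M)-C|E\triangle M|\qquad(E\in X),\tag{14}$$
with $C$ independent of $n$. Ekeland's variational principle provides $E_n\in X$ such that
$$\mathcal L_n(E_n)+(C+1)|E_n\triangle F_n|\le\mathcal L_n(F_n)\le\mathcal L_n(M_{\mu_n}),\tag{15}$$
$$\mathcal L_n(E_n)\le\mathcal L_n(G)+(C+1)|E_n\triangle G|\qquad(G\in X).\tag{16}$$

Since $\mathcal L_n(M_{\mu_n})-\mathcal L_n(M)\to0$, (14) and (15) imply $E_n\to M$ in $L^1$. The perimeters of $E_n$ are bounded, and area and asymmetry are Lipschitz on $X$. So (16) implies the hypothesis of the regularity theorem.

After rescaling to area $\pi$, Proposition 11 gives $\mathcal L_n(E_n)\ge\mathcal L_n(M_{\mu_n})$. By (15), $F_n=E_n$ and equality holds. Thus $F_n$ is congruent to $M_{\mu_n}$. This contradiction proves the Claim.

Different values of $\mu$ give non-congruent sets, because $\mu$ is the oscillation of the curvature of $\partial M_\mu$. For $\mu\ne\mu'$, add the inequalities $\mathcal L_\mu(M_{\mu'})>\mathcal L_\mu(M_\mu)$ and $\mathcal L_{\mu'}(M_\mu)>\mathcal L_{\mu'}(M_{\mu'})$. This gives
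$$(\mu-\mu')\big(a(M_\mu)-a(M_{\mu'})\big)>0.$$
So $a(M_\mu)$ is continuous and strictly increasing near $\bar\mu$. Given $E$ near $M$, choose $\mu$ with $a(M_\mu)=a(E)$. The Claim then gives part (b).

For part (a), take $M=O_{\alpha_0}$. When $\mu>\bar\mu$ we have $a(M_\mu)>a_0$. By Lemma 6(i), $M_\mu$ is not an oval, so it is a mask with $d>0$.

If (a) failed, there would be $\mu_n\downarrow\bar\mu$ and sets $F_n$ of area $\pi$, not congruent to $M_{\mu_n}$, with
$$a(F_n)=a(M_{\mu_n}),\qquad P(F_n)\le P(M_{\mu_n})\to\Pi(a_0).$$
Lemma 8 with $a=a_0$ gives Jordan domains $\Omega_n$ of bounded diameter with $|F_n\triangle\Omega_n|\to0$. After translations, a subsequence of $F_n$ therefore converges in $L^1$. The limit has area $\pi$, asymmetry $\alpha_0$ and perimeter at most $\Pi(a_0)$. By Theorem 1 it is congruent to $M$. This contradicts the Claim. ∎

## 5. The explicit constant

Proposition 7 handles moderate asymmetry. For large asymmetry we cut the domain along an inscribed disk and estimate the two pieces separately.

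**Lemma 12.** *Let $0<e\le2.1$. If a Jordan domain satisfies $|\Omega\setminus B(x)|\ge e$ for all $x$, then $P(\Omega)\ge4+2.8\sqrt e$.*

*Proof.* We first show that, for some $\eta\in[0,\frac\pi2]$,
$$P(\Omega)\ge4\cos\eta+\sqrt{4\pi e+8\pi g(\eta)}.\tag{17}$$
If $\Omega$ contains a unit disk, the isoperimetric inequality gives this with $\eta=\frac\pi2$.

Otherwise $r<1<R$, and we split $\Gamma^*$ as in Proposition 7. The inner part has length at least $\cos\eta$. The doubled outer part encloses area at least $\frac e2+g(\eta)$ with its chord. By the isoperimetric inequality for curves with endpoints on a line, its length is at least $\sqrt{\pi e+2\pi g(\eta)}$. This proves (17).

Put $w=1-\cos\eta$ and $x=\sqrt e\le1.45$. We have
$$g(\eta)=2w^{3/2}\int_0^1\sqrt{t(2-wt)}\,dt\ge\tfrac\pi2w^{3/2}.$$
After squaring, it suffices to prove that
$$4.72x^2-22.4wx+39.47w^{3/2}-16w^2\ge0.$$
For $w\le0.85$, the minimum over all $x$ is at least $39.47w^{3/2}-42.6w^2\ge0$.

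For $0.85\le w\le1$, the minimum over $x\le1.45$ is attained at $x=1.45$. Since $w^{3/2}\ge(3w-1)/2$, it is at least $-9.82+26.72w-16w^2$. This concave function is positive at both endpoints. ∎

**Lemma 13.** *Let $\Omega$ be a simple polygon. Let $E\subset\Omega$ satisfy $|E\setminus D|>0$ for every disk $D\subset\Omega$. There are a disk $D$ and Jordan domains $\Omega_1,\Omega_2$, with union $\Omega$ and intersection $D$, such that*
$$P(\Omega_1)+P(\Omega_2)=P(\Omega)+P(D),\qquad|E\cap\Omega_i\setminus D|\ge\tfrac13|E\setminus D|.$$

*Proof.* For $x\in\overline\Omega$, let $D(x)$ be the closed disk centered at $x$ with radius $\operatorname{dist}(x,\partial\Omega)$. The components of $\overline\Omega\setminus D(x)$ correspond to the finitely many arcs of $\partial\Omega\setminus D(x)$. Call a component, and its arc, *dominant* if it carries more than half of $|E\setminus D(x)|$.

Suppose that every $x$ has a dominant component. Choose a point $p_x$ on its arc, and a compact connected subset of the component that contains $p_x$ and carries more than half of that area. For $x'$ near $x$, this subset avoids $D(x')$ and still carries more than half. So $p_x$ lies on the dominant arc of $x'$.

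A partition of unity now gives a continuous point-valued map $K$, where $K(x)$ is a convex combination of $\sigma$-images of points on the dominant arc of $x$. Such a point never lies in $\operatorname{conv}N(x)$. This contradicts Lemma 4.

So some $D=D(x)$ has no dominant component. If one component carries at least a third of $|E\setminus D|$, take it as the first group. Otherwise, collect consecutive components until they first carry a third. The remaining components form the second group. Let $\Omega_i$ be the interior of the union of $D$ and the $i$-th group. The two domains are bounded by complementary arcs of $\partial\Omega$ and complementary arcs of $\partial D$. ∎

**Proof of Theorem 3.** By approximation and scaling, assume that $|E|=\pi$ and that $\partial E$ is a finite union of disjoint simple polygons. Put $a=a(E)$, $m=\pi-a$ and $x=a/\pi$. Every unit disk contains at most area $m$ of $E$. We must show that $\delta(E)\ge\frac65x^2$.

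Suppose first that $E$ is connected. Let $\Omega$ be obtained by filling its holes, which have total area $\pi\epsilon$. Then
$$P(E)\ge P(\Omega)+2\pi\sqrt\epsilon.\tag{18}$$

*Case 1: $x\le\frac23$.* Put $x'=\min\{x,a(\Omega)/\pi\}$. Proposition 7, Lemma 6 and (18) give $\delta(E)\ge\frac65x'^2+\sqrt\epsilon$. By (2), $x-x'\le\epsilon(1+x')\le\frac53\epsilon$. Hence
$$(x^2-x'^2)^2\le\tfrac53\epsilon\,(x-x')(x+x')^2\le\tfrac53\cdot\tfrac{32}{27}x^3\epsilon\le0.6\,\epsilon.$$
So $\frac65(x^2-x'^2)\le\sqrt\epsilon$, as required.

*Case 2: $\Omega$ contains a unit disk.* Then $\epsilon\ge x$, and (18) gives
$$\delta(E)\ge\sqrt{1+x}-1+\sqrt x\ge1.4x\ge\tfrac65x^2.$$

*Case 3: $m<\frac\pi3$ and $\Omega$ contains no unit disk.* Every disk in $\Omega$ contains at most area $m$ of $E$, so Lemma 13 applies. Put $y=|E\cap D|\le m$. Then $P(D)\le2\sqrt{\pi y}+2\pi\sqrt\epsilon$. The two numbers $|E\cap\Omega_i|-m$ lie between
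$$e_1=\frac{\pi+2y}3-m>0\qquad\text{and}\qquad e_2=\frac{2\pi+y}3-m<2.1,$$
and their sum is $e_1+e_2$. Lemma 12, (18) and concavity of the square root give
$$P(E)\ge8+2.8(\sqrt{e_1}+\sqrt{e_2})-2\sqrt{\pi y}.$$
Since $e_1\ge\frac23y$ and $e_2\ge\frac43y$, the derivative of the right side in $y$ is at most $(1.55-\sqrt\pi)/\sqrt y<0$. We may therefore take $y=m$, which gives
$$P(E)\ge8+3.9\sqrt a-2\sqrt{\pi(\pi-a)}.$$
For any $k>0$, it follows that
$$P(E)-2\pi-0.764a^2\ge8-2\pi-\frac\pi k+3.9\sqrt a-k(\pi-a)-0.764a^2.$$
The right side is concave in $a$. For $k=2$ it exceeds $0.25$ at $a=\frac{2\pi}3$ and at $a=2.5$. For $k=3$ it exceeds $0.04$ at $a=2.5$ and at $a=\pi$. Since $\frac{12}{5\pi}<0.764$, the theorem follows for connected sets.

Finally, let $E$ have components $E_i$ of areas $V_i\le\pi$. A disk of area $V_i$ fits in a unit disk, so $\alpha(E_i)/2\ge(1-m/V_i)_+$. Put
$$f(t)=\sqrt t\,\big(1+\tfrac65(1-t)_+^2\big).$$
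This function is increasing, because for $t<1$
$$2\sqrt t\,f'(t)=1+\tfrac65(1-t)(1-5t)\ge\tfrac1{25}.$$
The connected case gives
$$P(E_i)\ge2V_i\sqrt{\pi/m}\;f(m/V_i)\ge2V_i\sqrt{\pi/m}\;f(m/\pi)=2V_i\big(1+\tfrac65x^2\big).$$
Summing over $i$ completes the proof. ∎
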